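\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\setenumerate[1]{label=(\thesection.\arabic*)}
\newcommand\e{\hfill{\tiny$\blacksquare$}}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1.}}
\newcommand{\cp}{\mathbin{\square}}

\title{{\bf $P_5$-Free Graphs Satisfy Vizing's Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vizing conjectured in the 1960s that the domination number of the Cartesian product of two graphs is at least the product of their domination numbers. We prove this inequality when one factor has no induced path on five vertices and the other factor is arbitrary. It was known for cographs, for split graphs and for $(P_5,K_4)$-free graphs. We show that on connected $P_5$-free graphs of domination number at least four, the stable set bound of Aharoni and Szab\'o falls short by at most one dominating set of the second factor, and we then construct the missing dominating set.
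\end{abstract}

\section{Introduction}

We consider only finite simple graphs. A graph is \emph{$F$-free} if none of its induced subgraphs is isomorphic to $F$, and \emph{$(F_1,F_2)$-free} if it is both $F_1$-free and $F_2$-free. We write $P_n$ and $K_n$ for the path and the complete graph of order $n$, and $2P_2$ for the disjoint union of two edges. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anti-complete} if none is. The set of neighbors of a vertex $v$ is $N(v)$. For a vertex set $D$, the set $N[D]$ consists of $D$ and all vertices with a neighbor in $D$.

A set $D$ \emph{dominates} a set $X$ if $X\subseteq N[D]$. The \emph{domination number} $\gamma(G)$ is the least size of a set that dominates $V(G)$. The \emph{Cartesian product} $G\cp H$ has vertex set $V(G)\times V(H)$, and two of its vertices are adjacent if they agree in one coordinate and are adjacent in the other. Most work on domination in products goes back to the following statement.

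\begin{conjecture}[Vizing \cite{Vi68}]
For all graphs $G$ and $H$, $\gamma(G\cp H)\ge\gamma(G)\gamma(H)$.
\end{conjecture}

A graph $G$ \emph{satisfies Vizing's conjecture} if the inequality holds for $G$ and every $H$. Clark and Suen \cite{CS00} proved the inequality for all graphs up to a factor of $1/2$. Barcalkin and German \cite{BG79} obtained the exact inequality for a class that includes trees, cycles and graphs of domination number two, and Hartnell and Rall \cite{HR95} enlarged this class. Sun \cite{Su04} and Bre\v{s}ar \cite{Br15} treated domination number three. Aharoni and Szab\'o \cite{AS09} proved that
\begin{equation}\label{eq:AS}
\gamma(G\cp H)\ge\gamma^i(G)\gamma(H),
\end{equation}
where $\gamma^i(G)$ is the least integer $t$ such that each stable set of $G$ is dominated by at most $t$ vertices. They deduced that chordal graphs, and in particular split graphs, satisfy the conjecture. Bre\v{s}ar and Rall \cite{BR09} combined these approaches in their theory of fair receptions. Further results are surveyed in \cite{Survey}.

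Less is known when an induced path is forbidden. Krop \cite{Kr16} verified the conjecture for $P_4$-free graphs, that is, for cographs. Krop, Patel and Porta \cite{KPP17} verified it for $(P_5,K_4)$-free graphs. For $(P_5,K_r)$-free graphs they proved the inequality up to the factor $(r-1)/(2r-3)$, which tends to $1/2$ as $r$ grows. As far as we know, the conjecture had not been settled for $P_5$-free graphs, or even for $2P_2$-free graphs. Our result removes both the restriction on cliques and the loss in the constant.

\begin{theorem}\label{thm:main}
If $G$ is $P_5$-free, then $\gamma(G\cp H)\ge\gamma(G)\gamma(H)$ for every graph $H$.
\end{theorem}

Theorem~\ref{thm:main} is not a consequence of \eqref{eq:AS}. To see this, let $t\ge 3$. Take the cells of a $t\times t$ grid as a stable set, take its rows and columns as a clique, and join each cell to its row and its column. Add two adjacent vertices $u$ and $u'$, with $u$ joined to all rows and $u'$ to all columns. This graph is $2P_2$-free. The only sets of size at most $t$ that dominate the cells are the set of rows, which misses only $u'$, and the set of columns, which misses only $u$. Hence $\gamma=t+1$, while $\gamma^i=t$.

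Our proof relies on one earlier result.

\begin{theorem}[\cite{BG79,Su04,Br15}]\label{thm:small}
If $\gamma(G)\le 3$, then $\gamma(G\cp H)\ge\gamma(G)\gamma(H)$ for every graph $H$.
\end{theorem}

Both sides of the inequality are additive over the components of $G$. By Theorem~\ref{thm:small}, we may therefore assume that $G$ is connected and that $k=\gamma(G)\ge4$. Fix a maximal stable set $I$ of $G$, and let $m$ be the least size of a set that dominates $I$. Clearly $m\le k$. Lemma~\ref{lem:gap} rules out $m\le k-2$, Lemma~\ref{lem:equal} gives the inequality when $m=k$, and Lemma~\ref{lem:main} gives it when $m=k-1$. Together they prove Theorem~\ref{thm:main}.

The plan of splitting a dominating set of $G\cp H$ into $k$ dominating sets of $H$, guided by disjoint subsets of $V(G)$, is taken from \cite{BG79,BR09}. The use of a stable set is taken from \cite{AS09}. In a fair reception, each copy of $G$ in the product is accounted for separately. For the subsets that we use when $m=k-1$, some copies contain one or two vertices too few, and we make up for this with the help of neighboring copies.

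Section~\ref{sec:pre} sets up the counting and studies the smallest sets that dominate $I$. Lemmas~\ref{lem:gap} and \ref{lem:equal} are proved in Section~\ref{sec:easy}, and Lemma~\ref{lem:main} in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

Let $\mathcal D$ be a dominating set of $G\cp H$. For $h\in V(H)$, let $D_h=\{g\in V(G):(g,h)\in\mathcal D\}$. By the definition of the product,
\begin{equation}\label{eq:vertical}
\text{if } g\in V(G)\setminus N[D_h], \text{ then } g\in D_{h'} \text{ for some neighbor } h' \text{ of } h.
\end{equation}
A \emph{$t$-labeling} for $\mathcal D$ assigns to each $h\in V(H)$ a subset $\lambda(h)$ of a fixed set of $t$ labels, so that for every $h$ we have $|\lambda(h)|\le|D_h|$ and every label occurs at $h$ or at a neighbor of $h$.

\begin{lemma}\label{lem:label}
If there is a $t$-labeling for $\mathcal D$, then $|\mathcal D|\ge t\,\gamma(H)$.
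\end{lemma}

\begin{proof}
The vertices carrying any one label dominate $H$. So $t\,\gamma(H)\le\sum_h|\lambda(h)|\le|\mathcal D|$.
\end{proof}

From now on $G$ is a connected $P_5$-free graph, $k=\gamma(G)$, $I$ is a maximal stable set of $G$, and $m$ is the least size of a set that dominates $I$. We put $N_I(x)=N(x)\cap I$. This set is nonempty whenever $x\notin I$.

A \emph{cover} is a set of $m$ vertices that dominates $I$. If $C$ is a cover and $c\in C$, then a \emph{$C$-private vertex} of $c$ is a vertex of $I$ that is not dominated by $C\setminus\{c\}$. By the minimality of $m$, every $c\in C$ has one. In particular, every component of $G[C\cup I]$ meets both $C$ and $I$. We identify components with their vertex sets. A vertex $x$ is \emph{remote} if $x\notin N[C]$ for some cover $C$ that is a clique. No vertex of $I$ is remote.

We need the following properties.

\begin{enumerate}
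\item\label{itm:path} Let $F$ induce a connected subgraph, and let $a,b,c$ be an induced path outside $F$ such that $\{a,b\}$ is anti-complete to $F$. If $c$ has a neighbor in $F$, then $c$ is complete to $F$.

Otherwise $F$ has an edge $ff'$ with $c$ adjacent to $f$ but not to $f'$, and $a,b,c,f,f'$ is an induced $P_5$. \e

\item\label{itm:connected} Let $m\ge2$ and let $C$ be a cover. If $G[C\cup I]$ is connected, then $C$ is a clique. If $C$ is a clique, then $C\cap I=\emptyset$.

A vertex of $C\cap I$ must be its own $C$-private vertex, so it is isolated in $G[C\cup I]$. Under either hypothesis this gives $C\cap I=\emptyset$. Suppose that $G[C\cup I]$ is connected and that $c,c'\in C$ are distinct and nonadjacent. Let $p$ and $p'$ be $C$-private vertices of $c$ and $c'$. Their only neighbors in $C\cup I$ are $c$ and $c'$, respectively. Hence a shortest path from $p$ to $p'$ in $G[C\cup I]$ has at least five vertices, a contradiction. \e

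\item\label{itm:exists} Some cover is a clique.

We may assume that $m\ge2$. Choose a cover $C$ so that $G[C\cup I]$ has as few components as possible. By \ref{itm:connected}, it is enough to show that there is only one. Suppose that $F$ and $F'$ are two components. A shortest path of $G$ from $F$ to $F'$ has one or two interior vertices.

Suppose that it has one interior vertex $z$. If $z$ is not complete to $F$, then there is an induced path $a,b,z$ with $a,b\in F$, and so $z$ is complete to $F'$ by \ref{itm:path}. By symmetry, we may thus assume that $z$ is complete to $F'$. Put $C'=(C\setminus F')\cup\{z\}$.

Suppose that the path has two interior vertices $z$ and $z'$, in this order. By \ref{itm:path}, $z$ is complete to $F$ and $z'$ is complete to $F'$. Put $C'=(C\setminus(F\cup F'))\cup\{z,z'\}$.

In both cases $C'$ dominates $I$ and $|C'|\le m$, so $C'$ is a cover. The graph $G[C'\cup I]$ has fewer components than $G[C\cup I]$, a contradiction. \e

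\item\label{itm:remote} Let $m\ge2$, let $C$ be a cover that is a clique, and let $x\notin N[C]$. Then either $N_I(x)$ is complete to $C$, or $m=2$ and $x$ is adjacent to all $C$-private vertices of both members of $C$.

Suppose that some $p\in N_I(x)$ is not adjacent to $c'\in C$. Let $c\in C$ be adjacent to $p$. Every $r\in N_I(c')\setminus N(c)$ is adjacent to $x$, for otherwise $x,p,c,c',r$ is an induced $P_5$. In particular, $x$ is adjacent to every $C$-private vertex of $c'$. Let $r$ be one of them. For each $c''\in C\setminus\{c'\}$, the same argument with $(r,c',c'')$ in place of $(p,c,c')$ shows that $x$ is complete to $N_I(c'')\setminus N(c')$. Thus $x$ is complete to $I\setminus N(c')$. It follows that $\{x,c'\}$ dominates $I$, so $m=2$, and that $x$ is also adjacent to the $C$-private vertices of $c$. \e

\item\label{itm:chain} Let $c\notin I$ and $r\in N_I(c)$. Let $X$ be a nonempty set disjoint from $I\cup N[\{c,r\}]$ such that $N_I(x)\subseteq N(c)$ for all $x\in X$. Then some vertex of $I$ is complete to $X$.

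Since the sets $N_I(x)$ with $x\in X$ are nonempty, it is enough to show that they are nested. Suppose that $p\in N_I(x)\setminus N_I(x')$ and $p'\in N_I(x')\setminus N_I(x)$ for some $x,x'\in X$. If $x$ and $x'$ are adjacent, then $x',x,p,c,r$ is an induced $P_5$. If they are not, then $x,p,c,p',x'$ is an induced $P_5$. \e

\item\label{itm:remotecover} If $m\ge3$, then every cover that contains a remote vertex is a clique.

Let $C$ be a cover, and let $x\in C\setminus N[S]$, where $S$ is a cover and a clique. By \ref{itm:remote}, $N_I(x)$ is complete to $S$. Pick $q\in N_I(x)$. If $C$ is not a clique, then by \ref{itm:connected} the graph $G[C\cup I]$ has a component $F$ that does not contain $x$. Some $s\in S$ has a neighbor in $F\cap I$, and $s\notin F$ because $s$ is adjacent to $q$. By \ref{itm:path} applied to the path $x,q,s$, the vertex $s$ is complete to $F$. But then $(C\setminus(F\cup\{x\}))\cup\{s\}$ dominates $I$ and has fewer than $m$ vertices. \e
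\end{enumerate}

\section{Eliminate $m\le k-2$ and $m=k$}\label{sec:easy}

This section contains two lemmas. The first shows that $m\ge k-1$ whenever $k\ge4$. The second gives Theorem~\ref{thm:main} when $m=k$.

\begin{lemma}\label{lem:gap}
We have $k\le\max\{3,m+1\}$.
\end{lemma}

\begin{proof}
By \ref{itm:exists}, there is a cover $C$ that is a clique. Let $c\in C$, and let $r$ be a $C$-private vertex of $c$.

\case{1} $m=1$. If $c\in I$, then $I=\{c\}$ and so $k=1$. Otherwise $c$ is complete to $I$. By \ref{itm:chain}, at most one further vertex is needed to dominate $V(G)\setminus N[\{c,r\}]$. Hence $k\le3$.

\case{2} $m\ge2$. Let $X$ be the set of vertices $x\notin N[C]$ such that $N_I(x)$ is complete to $C$, and let $Y=V(G)\setminus(N[C]\cup X)$. Then $r$ is anti-complete to $X$, and $r$ is complete to $Y$ by \ref{itm:remote}. If $X=\emptyset$, then $C\cup\{r\}$ dominates $G$.

So let $x\in X$. By \ref{itm:chain}, some $p\in I$ is complete to $X$. Note that $p$ is complete to $C$. Let $y\in Y$ and $c'\in C\setminus\{c\}$. The vertices $x$ and $y$ are nonadjacent, for otherwise $x,y,r,c,c'$ is an induced $P_5$. Hence $y$ is adjacent to $p$, for otherwise $x,p,c,r,y$ is an induced $P_5$. Thus $C\cup\{p\}$ dominates $G$, and $k\le m+1$.
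\end{proof}

The next lemma follows from the bound \eqref{eq:AS} of Aharoni and Szab\'o. We give its short proof, in the manner of \cite{BR09}, because Section~\ref{sec:main} builds on it.

\begin{lemma}\label{lem:equal}
For every graph $H$, we have $\gamma(G\cp H)\ge m\,\gamma(H)$.
\end{lemma}

\begin{proof}
Let $\{c_1,\dots,c_m\}$ be a cover, and partition $I$ into sets $A_1,\dots,A_m$ so that $c_i$ dominates $A_i$. Given a dominating set $\mathcal D$ of $G\cp H$, let $\lambda(h)$ consist of those $i$ for which $D_h$ meets or dominates $A_i$. If $i\notin\lambda(h)$, then $i$ occurs at a neighbor of $h$ by \eqref{eq:vertical}.

Fix $h$, and let $J$ be the set of those $i$ for which $D_h\setminus I$ does not dominate $A_i$. Then $(D_h\setminus I)\cup\{c_i:i\in J\}$ dominates $I$, so $m-|J|\le|D_h\setminus I|$. Since $I$ is stable, $D_h$ meets $A_i$ for every $i\in\lambda(h)\cap J$. Hence $|\lambda(h)|\le|D_h|$, and Lemma~\ref{lem:label} applies.
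\end{proof}

\section{Eliminate $m=k-1$}\label{sec:main}

Here we prove Theorem~\ref{thm:main} in the remaining case, in which one more label is needed than Lemma~\ref{lem:equal} provides.

\begin{lemma}\label{lem:main}
If $k\ge4$ and $m=k-1$, then $\gamma(G\cp H)\ge k\,\gamma(H)$ for every graph $H$.
\end{lemma}

\begin{proof}
We have $m\ge3$, and no cover dominates $G$. So remote vertices exist by \ref{itm:exists}. Choose a remote vertex $u$ with $|N_I(u)|$ maximum, and put $Q=N_I(u)$. Let $S=\{s_1,\dots,s_m\}$ be a cover that is a clique and does not dominate $u$. By \ref{itm:remote}, $Q$ is complete to $S$.

Partition $I\setminus Q$ into sets $A_1,\dots,A_m$ with $A_i\subseteq N(s_i)$. Each $A_i$ is nonempty, since it contains the $S$-private vertices of $s_i$. Define
\begin{align*}
A_0&=\{x\in V(G)\setminus I: N_I(x)\subseteq Q\},\\
Z&=V(G)\setminus(A_0\cup A_1\cup\dots\cup A_m).
\end{align*}
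Then $u\in A_0$ and $Q\subseteq Z$, and the $k$ sets $A_0,\dots,A_m$ are pairwise anti-complete. For $D\subseteq V(G)$, let
\begin{align*}
\mu(D)&=\{i\in\{0,\dots,m\}: D\cap A_i\ne\emptyset\},\\
\ell(D)&=\mu(D)\cup\{i\in\{0,\dots,m\}: A_i\subseteq N[D]\}.
\end{align*}
Call $D$ \emph{short} if $|D|\le m$ and $D\cap Z$ dominates $I\setminus Q$. We first establish five properties of these sets.

\begin{enumerate}
\item\label{itm:key} Let $C$ be a cover in which some $s\in C\cap S$ has a $C$-private vertex outside $Q$. Then $C$ does not dominate $A_0$.

Suppose otherwise, and choose a counterexample $(C,s)$ with $|C\cap S|$ maximum. We first show that $G[C\cup I]$ is connected. Suppose that it has a component $F$ with $s\notin F$. As $S$ is a clique, $F\cap S=\emptyset$. Some $s'\in S$ has a neighbor in $F\cap I$, and it follows that $s'\notin C$. Let $r$ be an $S$-private vertex of $s$. Then $r\notin Q$, and $s'$ is complete to $F$ by \ref{itm:path} applied to $r,s,s'$. So $C'=(C\setminus F)\cup\{s'\}$ is a cover. Every $C'$-private vertex of $s$ lies outside $Q$, because $s'$ is complete to $Q$. Since $|C'\cap S|>|C\cap S|$, some $x\in A_0$ is not dominated by $C'$. This vertex lies outside $F$ and has a neighbor $d\in C\cap F$. Now $x,d,s',s,r$ is an induced $P_5$, a contradiction.

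So $G[C\cup I]$ is connected, and $C$ is a clique by \ref{itm:connected}. Let $x\notin N[C]$. Then $x$ is remote, $x\notin A_0\cup I$, and $N_I(x)$ is complete to $C$ by \ref{itm:remote}. As $x\notin A_0$, there is a vertex $p\in N_I(x)\setminus Q$. The choice of $u$ gives $|N_I(x)|\le|Q|$, so there is also a vertex $q\in Q\setminus N_I(x)$. Both $p$ and $q$ are adjacent to $s$, and neither $x$ nor $u$ is. Hence $x$ is adjacent to $u$, for otherwise $x,p,s,q,u$ is an induced $P_5$. Let $r'\notin Q$ be a $C$-private vertex of $s$. It is not complete to $C$, so it is not adjacent to $x$. Then $u,x,p,s,r'$ is an induced $P_5$, a contradiction. \e

\item\label{itm:count} If $D$ is not short, then $|\ell(D)|\le|D|$.

This is clear if $|D|\ge k$. We may therefore assume that the set
\[J=\{i\in\{1,\dots,m\}: A_i\not\subseteq N[D\cap Z]\}\]
is nonempty. Then $C=(D\cap Z)\cup\{s_i:i\in J\}$ dominates both $I\setminus Q$ and $Q$, so $|D\cap Z|\ge m-|J|$.

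Since $A_0,\dots,A_m$ are pairwise anti-complete, $D\cap Z$ dominates $A_i$ for every $i\in\ell(D)\setminus\mu(D)$. Also $|\mu(D)|\le|D\setminus Z|$. Hence $|\ell(D)|>|D|$ is possible only if $|D\cap Z|=m-|J|$ and $D\cap Z$ dominates $A_0$. In that case $C$ is a cover that dominates $A_0$. Let $i\in J$. If $J=\{i\}$, then any vertex of $A_i\setminus N[D\cap Z]$ is a $C$-private vertex of $s_i$. If $|J|\ge2$, then no vertex of $Q$ is $C$-private. Either way $s_i$ has a $C$-private vertex outside $Q$, contrary to \ref{itm:key}. \e

\item\label{itm:size} If $D$ is short, then $|D\cap Z|\ge m-1$. Thus either $|D|=m-1$ and $\mu(D)=\emptyset$, or $|D|=m$ and $|\mu(D)|\le1$.

This holds because $(D\cap Z)\cup\{u\}$ dominates $I$. \e

\item\label{itm:T} Let $T$ be a set of $m-1$ vertices that dominates $I\setminus Q$. Then $T$ dominates neither $Q$ nor $A_0$, and $\ell(\{q\})=\emptyset$ for every $q\in Q\setminus N[T]$.

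Since $|T|<m$, the set $T$ does not dominate $Q$. The set $T\cup\{u\}$ is a cover, and it is a clique by \ref{itm:remotecover}. Let $x\notin N[T\cup\{u\}]$. By \ref{itm:remote}, $N_I(x)\subseteq Q\cap N[T]$. So $x\in A_0\setminus N[T]$. A vertex $q\in Q\setminus N[T]$ is not adjacent to $x$, lies in $Z$, and has no neighbor in $A_1\cup\dots\cup A_m$. Hence it neither meets nor dominates any of $A_0,\dots,A_m$. \e

\item\label{itm:w} Some vertex $w\in A_0$ belongs to no cover.

Among the remote vertices in $A_0$, of which $u$ is one, choose $w$ with $|N_I(w)|$ minimum. Suppose that $w$ belongs to a cover $C$. By \ref{itm:remotecover}, $C$ is a clique. Let $x\notin N[C]$. By \ref{itm:remote}, $N_I(x)$ is a subset of $N_I(w)$ that contains no $C$-private vertex of $w$. So $x$ is a remote vertex in $A_0$ with $|N_I(x)|<|N_I(w)|$, a contradiction. \e
\end{enumerate}

Now let $\mathcal D$ be a dominating set of $G\cp H$. We construct a $k$-labeling with labels $0,\dots,m$. Call $h\in V(H)$ \emph{short} if $D_h$ is short.

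Suppose first that $h$ is not short. By \ref{itm:count}, we can choose $\lambda(h)\supseteq\ell(D_h)$ with $|\lambda(h)|=\min\{k,|D_h|\}$. If $|D_h|=1$ and $\ell(D_h)=\emptyset$, we choose $\lambda(h)=\{1\}$. This choice has the following consequence.

\begin{enumerate}
\setcounter{enumi}{5}
\item\label{itm:nonzero} Let $T$ be as in \ref{itm:T}. If $h$ is not short and $D_h$ meets $Q\setminus N[T]$, then $\lambda(h)$ contains a nonzero label.

If $|D_h|\ge2$, then $|\lambda(h)|\ge2$. If $|D_h|=1$, then $\lambda(h)=\{1\}$ by \ref{itm:T}. \e
\end{enumerate}

Each short vertex $h$ will receive all but $k-|D_h|$ of the labels, so that $|\lambda(h)|=|D_h|$. By \ref{itm:size}, one or two labels have to be omitted. We choose them so that every omitted label occurs at a neighbor of $h$.

\case{1} $h$ has a short neighbor.
We treat all such vertices together. They induce a subgraph of $H$ without isolated vertices. By 2-coloring a spanning tree of each of its components, we split them into two classes so that each of them has a neighbor in the other class. At a vertex $h$ of the first class we omit labels from $\{0,1\}\setminus\mu(D_h)$, and at a vertex $h$ of the second class we omit labels from $\{2,3\}\setminus\mu(D_h)$. These labels exist because $m\ge3$, and enough of them are available by \ref{itm:size}. Every omitted label occurs at a neighbor in the other class.

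\medskip
In the remaining cases no neighbor of $h$ is short, so all neighbors of $h$ are already labeled. Let $\Lambda(h)$ be the set of labels that occur at them. Since $|D_h|<k$, some neighbor $h'$ of $h$ has $D_{h'}\ne\emptyset$ by \eqref{eq:vertical}. Thus $\Lambda(h)\ne\emptyset$.

\case{2} $h$ has no short neighbor, and $|D_h|=m-1$.
Here $\mu(D_h)=\emptyset$. By \ref{itm:T}, the set $D_h$ dominates neither $A_0$ nor $Q$. By \eqref{eq:vertical} and \ref{itm:nonzero}, $\Lambda(h)$ contains $0$ and a nonzero label. We omit these two labels.

\case{3} $h$ has no short neighbor, $|D_h|=m$, and $\Lambda(h)\not\subseteq\mu(D_h)$.
We omit one label of $\Lambda(h)\setminus\mu(D_h)$.

\case{4} $h$ has no short neighbor, $|D_h|=m$, and $\Lambda(h)\subseteq\mu(D_h)$.
Call such a vertex \emph{exceptional}. By \ref{itm:size}, $\Lambda(h)=\mu(D_h)=\{i\}$ for some $i$, and $D_h=T\cup\{a\}$, where $a\in A_i$ and $T=D_h\cap Z$ is as in \ref{itm:T}. If $i\ne0$, then $a$ is anti-complete to $A_0$, so $D_h$ does not dominate $A_0$. Then $0\in\Lambda(h)$ by \eqref{eq:vertical}, a contradiction. Hence $\Lambda(h)=\{0\}$, and we omit the label $0$.

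Since $\Lambda(h)$ has no nonzero label, \eqref{eq:vertical} and \ref{itm:nonzero} show that $D_h$ dominates $Q\setminus N[T]$. So $D_h$ is a cover, and $w\notin D_h$ by \ref{itm:w}.

\medskip
This defines $\lambda$. We have $|\lambda(h)|\le|D_h|$ for all $h$, and
\begin{equation}\label{eq:met}
\mu(D_h)\subseteq\lambda(h)\quad\text{unless $h$ is exceptional.}
\end{equation}
If $h$ is short, then every label occurs at $h$ or at a neighbor of $h$, by construction. It remains to consider a vertex $h$ that is not short and a label $i\notin\lambda(h)$. Since $\ell(D_h)\subseteq\lambda(h)$, the set $D_h$ does not dominate $A_i$. By \eqref{eq:vertical}, $i\in\mu(D_{h'})$ for some neighbor $h'$ of $h$. If $h'$ is not exceptional, then $i\in\lambda(h')$ by \eqref{eq:met}.

Suppose that $h'$ is exceptional. Then $i=0$ and $\lambda(h)\subseteq\Lambda(h')=\{0\}$. So $\lambda(h)=\emptyset$, and therefore $D_h=\emptyset$. By \eqref{eq:vertical}, $w\in D_{h''}$ for some neighbor $h''$ of $h$. By Case~4, $h''$ is not exceptional. As $w\in A_0$, we get $0\in\lambda(h'')$ from \eqref{eq:met}.

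Thus $\lambda$ is a $k$-labeling, and Lemma~\ref{lem:label} gives $|\mathcal D|\ge k\,\gamma(H)$.
\end{proof}

\end{document}
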